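\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\K}{\mathcal{K}^*_{\partial\Omega}}
\newcommand{\Sl}{\mathcal{S}_{\partial\Omega}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Gl}{\lambda}
\newcommand{\GO}{\Omega}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title{Non-convexity and negative Neumann-Poincar\'e eigenvalues on rough domains in three dimensions}
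\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on every non-convex bounded Lipschitz domain in three dimensions, the spectral subspace of the Neumann-Poincar\'e operator below $-\Gl$ has dimension at least $c\Gl^{-2}$ for small $\Gl>0$. In particular, a non-convex $C^1$ domain has infinitely many negative eigenvalues, and the $j$-th of them is at most $-cj^{-1/2}$. The exponent is optimal. For Poincar\'e's variational form of the problem, we show that the negative spectral subspace is infinite-dimensional without any assumption on the regularity of the boundary.
\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 47A75 (primary), 31B10, 35P15 (secondary)}

\noindent{\footnotesize {\bf Key words}. Neumann-Poincar\'e operator, negative eigenvalues, non-convex domain, Lipschitz boundary, obstacle problem.}

\section{Introduction}

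The spectrum of the Neumann-Poincar\'e (NP) operator describes how the energy of a single layer potential is divided between a domain and its exterior \cite{KPS}, and it determines the plasmon resonances of the domain \cite{Grieser}. Negative spectrum occurs exactly when some potential has more energy inside than outside. In three dimensions this never happens for a ball, while it does happen for thin oblate spheroids \cite{Ahner}. One would therefore like to read the presence and the amount of negative spectrum from the shape of the domain.

Ji and Kang \cite{JK} found a general criterion. Suppose that $\GO\subset\R^3$ is a bounded $C^{1,\alpha}$ domain with outward normal $\nu$, and that
\beq\label{concave}
(x-x_0)\cdot\nu_x<0 \quad\text{for some } x_0\in\GO \text{ and } x\in\p\GO .
\eeq
Such a pair exists if and only if $\GO$ is not convex. They proved that at least one of two surfaces, $\p\GO$ or its inversion about $x_0$, has a negative NP eigenvalue. Infinitely many negative eigenvalues were then found on tori \cite{AJKKM}. Miyanishi and Rozenblum \cite{MR} showed by pseudodifferential methods that, if $\p\GO$ is $C^\infty$, the negative eigenvalues satisfy
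\beq\label{weyl}
\Gl_j^-=-\big(A_-^{1/2}+o(1)\big)\,j^{-1/2},
\eeq
where $A_-$ is a curvature integral which is positive exactly when $\GO$ is not convex. The survey \cite{AKMP} conjectures that the results of \cite{MR} extend to $C^{1,1}$ surfaces. For $C^{1,\alpha}$ surfaces there are upper bounds for the moduli of the eigenvalues \cite{FKM}, which say nothing about their signs. Recently Goffeng, Helsing and Sundqvist \cite{GHS} obtained negative spectrum on Lipschitz domains from two other features: short chords, and flat faces of convex bodies.

Here we show that non-convexity alone produces negative spectrum on $\p\GO$ itself, of at least the order in \eqref{weyl}, on every Lipschitz domain (Theorem \ref{main}). Under the hypotheses of \cite{JK}, the inversion is thus unnecessary, and one eigenvalue is replaced by infinitely many, with $\Gl_j^-\le-cj^{-1/2}$ (Corollary \ref{maincor}). Without the rate, the conclusion holds for arbitrary domains (Theorem \ref{rough}). The difficulty is that a rough surface need not have any point at which the curvature exists and has a concave direction.

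Section \ref{sec:main} contains the definitions and the statements. In section \ref{sec:hol} we treat arbitrary domains by means of holomorphic test functions. Section \ref{sec:env} uses that result and an obstacle problem to find $c\Gl^{-2}$ disjoint boundary patches which are concave by an angle of order $\Gl$. Section \ref{sec:pairs} turns these patches into negative spectrum.

\section{The NP operator and the main results}\label{sec:main}

A domain is a connected open set. For a domain $\GO\subset\R^3$ we put $E=\R^3\setminus\GO$. Hilbert spaces are complex, and $\|\cdot\|$ is the $L^2$ norm.

Let $\GO$ be a bounded Lipschitz domain. The single layer potential and the NP operator $\K$ are given by
\beq\label{jump}
\Sl[\varphi](x)=-\frac1{4\pi}\int_{\p\GO}\frac{\varphi(y)}{|x-y|}\,dS(y),
\qquad
\p_\nu\Sl[\varphi]\big|_\pm=\Big(\pm\frac12I+\K\Big)[\varphi],
\eeq
where $+$ and $-$ refer to the outside and the inside. The quantity $\|\nabla\Sl[\varphi]\|$ is an equivalent Hilbert norm on $H^{-1/2}(\p\GO)$, and for this norm $\K$ is self-adjoint with spectrum in $[-1/2,1/2]$ (see \cite{KPS,McLean}). For $\Gl>0$ let
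$$
N(\Gl):=\dim\operatorname{Ran}\mathbf 1_{(-\infty,-\Gl]}(\K).
$$
This number may be infinite, since $\K$ need not be compact.

\begin{theorem}\label{main}
Let $\GO\subset\R^3$ be a bounded Lipschitz domain which is not convex. There are $c,\Gl_0>0$ such that
$$
N(\Gl)\ge c\Gl^{-2}\quad\text{for all } 0<\Gl<\Gl_0 .
$$
\end{theorem}

\begin{cor}\label{maincor}
Let $\GO\subset\R^3$ be a bounded $C^1$ domain which is not convex. Then $\K$ has infinitely many negative eigenvalues $\Gl_1^-\le\Gl_2^-\le\cdots$, and for some $c>0$
$$
\Gl_j^-\le-cj^{-1/2}\quad\text{for all } j\ge1 .
$$
If $\p\GO$ is connected and \eqref{concave} holds, the same is true of the inversion of $\p\GO$ about $x_0$.
\end{cor}

By \eqref{weyl}, the exponents cannot be improved, and both bounds fail for every smooth convex domain.

To state the result for arbitrary domains, let $\dot H^1$ be the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla u\|$. The Poincar\'e variational operator $T$ (compare \cite{BZ,KPS}) is defined on $\dot H^1$ by
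$$
\la Tu,v\ra_{\dot H^1}=\int_E\nabla u\cdot\nabla\bar v\,dx .
$$
It is self-adjoint and $0\le T\le I$. If $\GO$ is bounded and Lipschitz, then $\dot H^1$ is the orthogonal sum of the single layer potentials, the functions vanishing on $E$, and the functions vanishing on $\GO$. Green's formula and \eqref{jump} give $T\Sl[\varphi]=\Sl[(\frac12I+\K)[\varphi]]$, so we have the unitary equivalence
\beq\label{equiv}
T\simeq\big(\tfrac12I+\K\big)\oplus0\oplus I .
\eeq
Thus the spectrum of $T$ in $(0,1/2)$ represents the NP spectrum in $(-1/2,0)$, and it makes sense for every domain.

\begin{theorem}\label{rough}
Let $\GO\subset\R^3$ be any domain, bounded or not, which does not agree with a convex set up to a null set. Then the spectral subspace of $T$ for $(0,1/2)$ is infinite-dimensional.
\end{theorem}

We do not know whether the rate in Theorem \ref{main} holds in this generality.

\section{Holomorphic test functions}\label{sec:hol}

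Let $P$ be the orthogonal projection of $L^2(\R^3;\mathbb C^3)$ onto the gradient fields. Its Fourier multiplier is $\xi\xi^t/|\xi|^2$. Since $\nabla Tu=P(\mathbf 1_E\nabla u)$, we have
\beq\label{qdef}
q_E(u):=\|\mathbf 1_E\nabla u\|^2-2\|P(\mathbf 1_E\nabla u)\|^2=\la(T-2T^2)u,u\ra_{\dot H^1}.
\eeq
The gradient of a holomorphic function of $x_1+ix_2$ is a scalar multiple of the vector $\mathbf e=(1,i,0)$. Since $|\mathbf e|^2=2$ and $|\xi\cdot\mathbf e|^2=\xi_1^2+\xi_2^2$, every $\phi\in L^2(\R^3)$ satisfies
\beq\label{key}
\|\phi\,\mathbf e\|^2-2\|P(\phi\,\mathbf e)\|^2=2\|R_3\phi\|^2,
\eeq
where $R_3$ has the multiplier $\xi_3/|\xi|$. No regularity is required of $\phi$, so it may contain the factor $\mathbf 1_E$.

\begin{prop}\label{prop:hol}
Let $\GO$ be as in Theorem \ref{rough}. For every $n$, the form $q_E$ is positive definite on some $n$-dimensional subspace of $C_c^\infty(\R^3)$.
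\end{prop}

\begin{proof}
Replace $E$ by the support of the measure $\mathbf 1_E\,dx$. This adds a null set to $\GO$ and does not change $q_E$. The old domain is dense in the new open set, which is therefore connected. So we may assume that $\GO$ is a non-convex domain and that every neighborhood of a point of $E$ meets $E$ in positive measure.

We begin with a classical continuity argument (compare \cite[Section 2.1]{Hormander}). The pairs $(a,b)$ with $[a,b]\subset\GO$ form a nonempty proper open subset of the connected set $\GO\times\GO$, so this subset is not closed. Taking one of its pairs close to its relative boundary, we find a segment with
$$
0<\dist([a,b],E)<\min\{\dist(a,E),\dist(b,E)\}.
$$
After a similarity, $a=0$, $b=(0,0,l)$ and $\dist([a,b],E)=1$. Choose $1<r_1<r_2$ smaller than the minimum on the right. Write $z=x_1+ix_2$ and $\mathcal C=\{|z|<r_2,\ 0<x_3<l\}$. Then $|z|\ge1$ on $E\cap\mathcal C$, with equality at some point, and $E$ does not meet the two closed end discs of $\mathcal C$. Hence $E_0=E\cap\mathcal C\cap\{|z|\le r_1\}$ is compact. Choose $\eta\in C_c^\infty(\mathcal C\setminus\{z=0\})$ with $0\le\eta\le1$ and $\eta=1$ near $E_0$.

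Let $f(z)=\sum_{j<n}c_jz^j$ with $\sum|c_j|^2=1$. For an integer $k>n$ put
$$
v=\sum_{j<n}\frac{c_jz^{j+1-k}}{j+1-k},\qquad u=\eta v,\qquad \phi=\mathbf 1_E\,\eta\,z^{-k}f(z).
$$
The constants below are independent of $k$ and $f$. We have $\mathbf 1_E\nabla u=\phi\,\mathbf e+\mathbf 1_Ev\nabla\eta$ and $\|\phi\|\le C$. Since $|z|\ge r_1$ on $E\cap\supp\nabla\eta$, also $\|\mathbf 1_Ev\nabla\eta\|\le Cr_1^{-k}$. Thus \eqref{key} gives
\beq\label{qlower}
q_E(u)\ge2\|R_3\phi\|^2-Cr_1^{-k}.
\eeq

Let $\psi_k(z)=z^{-k}$ for $|z|\ge1$ and $\psi_k(z)=\bar z^k$ for $|z|\le1$. Take $\theta\in C_c^\infty(\R^3)$ equal to $x_3$ on $\mathcal C$, and put $\psi=\theta f\psi_k$. This is a Lipschitz function with $\|\nabla\psi\|\le Ck$, and $\p_3\psi=z^{-k}f$ on $E\cap\mathcal C$. Fix $\tau>1$ with $\tau^4<r_1$. By Plancherel's theorem,
$$
Ck\|R_3\phi\|\ge\Big|\int\phi\,\p_3\bar\psi\Big|=\int_E\eta|z|^{-2k}|f|^2\ge\tau^{-2k}\int_{E_0\cap\{|z|<\tau\}}|f|^2\ge c\tau^{-2k}.
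$$
The last step holds because the set of integration has positive measure and $f$ ranges over the unit sphere of a finite-dimensional space of polynomials. So \eqref{qlower} yields $q_E(u)\ge ck^{-2}\tau^{-4k}-Cr_1^{-k}$, which is positive for large $k$. Since $u$ depends linearly on $f$, the proposition follows.
\end{proof}

\noindent{\sl Proof of Theorem \ref{rough}}.
By \eqref{qdef}, $q_E\le0$ on the orthogonal complement of the spectral subspace of $T$ for $(0,1/2)$. By Proposition \ref{prop:hol}, this complement has infinite codimension. \qed

\section{The superharmonic envelope}\label{sec:env}

From now on $\GO$ is as in Theorem \ref{main}. If $N(\Gl)=\infty$ for some $\Gl>0$, that theorem is trivial. We therefore assume
\beq\label{finite}
N(\Gl)<\infty\quad\text{for every }\Gl>0 .
\eeq
Constants may depend on $\GO$, but not on $\Gl$. We write $x=(x',x_3)$. The open disc in $\R^2$ with center $z$ and radius $s$ is $D(z,s)$, and $D_s=D(0,s)$.

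By the Tietze--Nakajima theorem, a closed connected locally convex subset of $\R^3$ is convex \cite{Valentine}. Hence, after a rigid motion, there are an open set $\Ucal\subset\R^3$, a disc $D$ and a Lipschitz function $h^0$ on $\R^2$ such that
$$
\GO\cap\Ucal=\{x_3>h^0(x')\}\cap\Ucal,
$$
the graph of $h^0$ over $D$ lies in $\Ucal$, and $h^0$ is not convex in $D$. After a rotation, the distribution $\p_1^2h^0$ is not nonnegative in $D$. Neither is $\epsilon^{-2}\p_1^2h^0+\epsilon^2\p_2^2h^0$, if $\epsilon>0$ is small. Fix such an $\epsilon$ and put
$$
M=\operatorname{diag}(\epsilon^{-1},\epsilon),\qquad h=h^0\circ M .
$$
Then $h$ is not subharmonic in $M^{-1}D$.

\begin{lemma}\label{lem:obstacle}
There are a Lipschitz function $H\ge h$ on $\R^2$, a disc $D^*\subset M^{-1}D$, and a positive measure $\mu\ne0$ with compact support in $D^*$, such that $-\Delta H=\mu$ in $D^*$ and $H=h$ on $\supp\mu$.
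\end{lemma}

\begin{proof}
There is a disc $D^0\Subset M^{-1}D$ in which $h$ somewhere exceeds the harmonic function $h_1$ with the same boundary values. For small $\delta>0$, the function $\phi=(h-h_1-\delta)_+$ is nonzero, Lipschitz, and compactly supported in $D^0$. Let $v$ solve the obstacle problem in $D^0$ with obstacle $\phi$ and zero boundary values. Thus $v\ge\phi$ is continuous and superharmonic, and it is harmonic where $v>\phi$ (see \cite{Caffarelli}). By the minimum principle $v>0$. Hence $\mu=-\Delta v$ is nonzero and is supported in $\{v=\phi\}$, which is a compact subset of $\{\phi>0\}$.

Choose a disc $D^*\Subset D^0$ containing $\supp\phi$. Then $v$ is smooth near $\p D^*$. For a suitable $C$ and all small $\tau\in\R^2$, the superharmonic function $v(\cdot+\tau)+C|\tau|$ majorizes $v$ on $\p D^*$ and on $\{v=\phi\}$, and hence in $D^*$. So $v$ is Lipschitz in $D^*$. Put $H=h_1+\delta+v$ there, extend it to a Lipschitz function on $\R^2$, and take the maximum with $h$.
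\end{proof}

Let $g=H-h\ge0$. The next lemma says that the boundary is asymptotically flat on the contact set. It uses the principle that the spectrum of a blow-up limit passes to the essential spectrum, for which see \cite{BZ,Jung}.

\begin{lemma}\label{lem:flat}
As $s\to0$, uniformly in $z\in\supp\mu$,
$$
\sup_{D(z,s)}g=o(s),\qquad\mu(D(z,s))=o(s).
$$
\end{lemma}

\begin{proof}
Let $z_k\in\supp\mu$ and $s_k\to0$. Along a subsequence, the functions
$$
h_k(y)=\frac{h(z_k+s_ky)-h(z_k)}{s_k},\qquad H_k(y)=\frac{H(z_k+s_ky)-h(z_k)}{s_k}
$$
converge locally uniformly to Lipschitz functions $h_\infty\le H_\infty$. Both limits vanish at $0$, and $H_\infty$ is superharmonic.

We claim that $h_\infty$ is convex. Put $x^k=(Mz_k,h(z_k))$. The sets $E_k=(E-x^k)/s_k$ converge locally in measure to $E_\infty=\{x_3\le h_\infty(M^{-1}x')\}$. If $h_\infty$ is not convex, Proposition \ref{prop:hol} gives $u\in C_c^\infty(\R^3)$ with $q_{E_\infty}(u)>0$. The functions $u_k=s_k^{-1/2}u((\cdot-x^k)/s_k)$ tend weakly to $0$ in $\dot H^1$, and
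$$
q_E(u_k)=q_{E_k}(u)\to q_{E_\infty}(u)>0 .
$$
But the positive part of $T-2T^2$ is compact by \eqref{equiv} and \eqref{finite}, so $\limsup q_E(u_k)\le0$. This proves the claim.

Now $H_\infty-h_\infty$ is nonnegative and superharmonic, and it vanishes at $0$. So $H_\infty=h_\infty$, and this function is harmonic. Therefore $H_k-h_k\to0$ locally uniformly, and the positive measures $-\Delta H_k$ tend to $0$ on compact sets. Since the sequences were arbitrary, the lemma follows.
\end{proof}

For a vector field $V$ and a disc $D$, put
$$
\osc(V;D)=\inf_{p\in\R^2}\Big(\frac1{|D|}\int_D|V-p|^{3/2}\Big)^{2/3}.
$$
The proof of the following proposition is a decomposition of Calder\'on--Zygmund type. The comparison of a Sobolev norm with a count of dyadic squares is in the spirit of \cite{RS}.

\begin{prop}\label{prop:discs}
For every small $\Gl>0$ there are $n\ge c\Gl^{-2}$ points $z_i\in\supp\mu$ and radii $0<s_i\le C\Gl$ such that
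\begin{itemize}
\item[(i)] the discs $D(z_i,3s_i)$ are disjoint;
\item[(ii)] $\mu(D(z_i,s_i/2))\ge\Gl s_i$;
\item[(iii)] $\osc(\nabla H;D(z_i,s))\le C\Gl(1+s/s_i)$ for all $s>0$.
\end{itemize}
\end{prop}

\begin{proof}
Call $(z,s)$ \emph{heavy} if $z\in\supp\mu$, $s\in2^{\mathbb Z}$ and $\mu(D(z,s/2))\ge\Gl s$. Heavy pairs exist for small $\Gl$. Only finitely many values of $s$ occur, by Lemma \ref{lem:flat} and the finiteness of $\mu$. Go through these values in increasing order, and at each of them select heavy pairs for as long as (i) can be maintained. We obtain finitely many pairs $(z_i,s_i)$, $1\le i\le n$, satisfying (i) and (ii). Let $Z=\{z_1,\dots,z_n\}$. By construction,
\beq\label{maximal}
\dist(z,Z)<6s\quad\text{for every heavy pair }(z,s).
\eeq
We show that $n\ge c\Gl^{-2}$ and that at least half of the selected pairs have the remaining properties.

\smallskip
\noindent{\it Step 1. Counting dyadic squares.} Let $\ell(Q)$ be the side of a half-open dyadic square $Q$. Call $Q$ \emph{far} if $\dist(Q,Z)\ge24\ell(Q)$. Applying \eqref{maximal} with $s=4\ell(Q)$, we see that a far square has $\mu(Q)\le4\Gl\ell(Q)$. Call $Q$ \emph{branching} if at least two of its four children meet $Z$. There are at most $n-1$ branching squares.

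Let $\widehat Q$ be the square concentric with $Q$ of side $51\ell(Q)$. We claim that every dyadic $Q$ satisfies
\beq\label{branch}
\mu(Q)\le C_0\Gl\Big(\ell(Q)+\sum_{Q'}\ell(Q')\Big),
\eeq
where the sum is over branching $Q'\subset\widehat Q$ with $\ell(Q')\le\ell(Q)$. Indeed, $\mu$ has no atoms, and the maximal far subsquares of $Q$ partition $Q\setminus Z$. Let $n_j$ count the dyadic squares of side $2^{-j}\ell(Q)$ in $\widehat Q$ that meet $Z$. For $j\ge1$, at most $Cn_j$ squares of the partition have side $2^{-j}\ell(Q)$, since their parents are not far. Moreover $n_0\le51^2$, and $n_{j+1}-n_j$ is at most three times the number of branching squares of side $2^{-j}\ell(Q)$ in $\widehat Q$. Summing over $j$ gives \eqref{branch}.

Call $Q$ \emph{dense} if $\mu(Q)>2C_0\Gl\ell(Q)$. For such a square, \eqref{branch} gives $\sum_{Q'}\ell(Q')/\ell(Q)>1$. When we sum this over all dense $Q$, each branching square contributes a bounded amount. So there are at most $Cn$ dense squares.

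For small $\Gl$, every unit dyadic square of positive $\mu$-measure is dense. Thus $\mu$-almost every $z$ lies in a smallest dense square, whose side we denote by $r(z)\le1$. A dyadic square of side less than $d$ which meets $\{r\ge d\}$ is not dense. Hence
\beq\label{growth}
\mu\{z\in D(y,8d):r(z)\ge d\}\le C\Gl d\qquad(y\in\R^2,\ d>0).
\eeq
Applying this to each dense square $Q$, with $d=\ell(Q)$, we get $\int r^{-1}d\mu\le C\Gl n$.

\smallskip
\noindent{\it Step 2. The lower bound for $n$.} Put
$$
f(y)=\int\frac{\mathbf 1_{D(z,r(z))}(y)}{\pi r(z)^2}\,d\mu(z).
$$
Summing \eqref{growth} over the dyadic values of $r(\tilde z)$, we obtain
\beq\label{fL2}
\|f\|^2\le\frac2\pi\iint_{r(\tilde z)\ge r(z),\ |z-\tilde z|<2r(\tilde z)}\frac{d\mu(\tilde z)\,d\mu(z)}{r(\tilde z)^2}\le C\Gl\int\frac{d\mu}{r}\le C\Gl^2n .
\eeq
On the other hand, $f$ is supported in a fixed bounded set and $\int f=\mu(\R^2)>0$. So $\|f\|\ge c$, and $n\ge c\Gl^{-2}$.

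\smallskip
\noindent{\it Step 3. The oscillation of $\nabla H$.} Let $V_\mu$ and $V_f$ be the convolutions of $y/|y|^2$ with $\mu$ and $f$. By Plancherel's theorem $\|\nabla V_f\|\le C\|f\|$. By Newton's theorem,
$$
(V_\mu-V_f)(y)=\int k_{r(z)}(y-z)\,d\mu(z),\qquad k_r(y)=\Big(\frac y{|y|^2}-\frac y{r^2}\Big)\mathbf 1_{D_r}(y).
$$
The kernel $k_r$ is continuous away from $0$, with $|k_r|\le|y|^{-1}$ and $|\nabla k_r|\le C|y|^{-2}\mathbf 1_{D_r}$.

Consider the oscillation of $V_\mu-V_f$ on a disc $D(y_0,s)$. By Minkowski's inequality, the points $z\in D(y_0,2s)$ contribute at most $C\mu(D(y_0,2s))/s$. Let $d=2^js$ with $j\ge1$. Of the points with $d\le|z-y_0|<2d$, only those with $r(z)\ge d/2$ matter. By \eqref{growth} they contribute at most $Csd^{-2}\cdot\Gl d=C2^{-j}\Gl$, which is summable in $j$. Separating the cases $r(z)\ge s$ and $r(z)<s$, we also have
$$
\mu(D(y_0,2s))\le C\Gl s+\int_{D(y_0,3s)}f .
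$$
Together with the Sobolev--Poincar\'e inequality for $V_f$, these bounds give
\beq\label{oscV}
\osc(V_\mu;D(y_0,s))\le C\Gl+\frac Cs\int_{D(y_0,3s)}G,\qquad G=f+|\nabla V_f| .
\eeq

Let $G^*$ be the uncentered maximal function of $G$. By \eqref{fL2} and the maximal theorem, $\|G^*\|^2\le C\Gl^2n$. By (i), all but $n/4$ of the indices therefore satisfy $\|G^*\|_{L^2(D(z_i,3s_i))}\le C\Gl$. For such an index and $t=\min\{s,s_i\}$, the mean of $G$ over $D(z_i,3s)$ is at most $\inf_{D(z_i,3t)}G^*\le C\Gl/t$. So \eqref{oscV} yields
$$
\osc(V_\mu;D(z_i,s))\le C\Gl(1+s/s_i)\quad\text{for all }s>0 .
$$

By (i) again, at most $C(A\Gl)^{-2}$ indices have $s_i>A\Gl$, provided $A\Gl\le1$. This is at most $n/4$ for a large fixed $A$. We discard both exceptional sets of indices. Since $\nabla H+V_\mu/(2\pi)$ is smooth in $D^*$ and $\nabla H$ is bounded on $\R^2$,
$$
\osc(\nabla H;D(z_i,s))\le\osc(V_\mu;D(z_i,s))+Cs\quad\text{for all }s>0 .
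$$
For the remaining indices $s\le A\Gl s/s_i$, and (iii) follows.
\end{proof}

\section{Test pairs}\label{sec:pairs}

A \emph{pair} is $w=(u,\sigma)$, where $u\in\dot H^1$, $\sigma\in L^2(\R^3;\mathbb C^3)$ and $\dv\sigma=0$. Define
$$
B(w)=\int_E|\nabla u|^2+\int_\GO\big(|\sigma|^2-2\re\nabla u\cdot\bar\sigma\big).
$$
This form combines Dirichlet's principle outside with Thomson's principle inside; see \cite{KLSW} for related dual principles in plasmonics.

\begin{lemma}\label{lem:dual}
Let $\kappa>0$. If $B(w)\le-2\kappa(\|\nabla u\|^2+\|\sigma\|^2)$ on a $k$-dimensional space of pairs, then $N(\kappa)\ge k$.
\end{lemma}

\begin{proof}
Let $u_0$ be the orthogonal projection of $u$ onto the single layer potentials. Since $u-u_0$ has zero trace, $\int_E|\nabla u_0|^2\le\int_E|\nabla u|^2$ and $\int_\GO\nabla(u-u_0)\cdot\bar\sigma=0$. Completing the square in $\GO$, we get
$$
B(w)\ge\int_E|\nabla u_0|^2-\int_\GO|\nabla u_0|^2=\la(2T-I)u_0,u_0\ra_{\dot H^1}.
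$$
So $w\mapsto u_0$ is injective on the given space, and $\la(T-\frac12I)u_0,u_0\ra_{\dot H^1}\le-\kappa\|\nabla u_0\|^2$ on its image. The lemma follows from \eqref{equiv} and the spectral theorem.
\end{proof}

We flatten the graph of the envelope by the bi-Lipschitz map $\Phi(y)=(My',y_3+H(y'))$. Its derivative is $J_{\nabla H}$, where
$$
J_py=(My',y_3+p\cdot y'),\qquad\det J_p=1 .
$$
The map $(u,\sigma)\mapsto(u\circ\Phi,J_{\nabla H}^{-1}\,\sigma\circ\Phi)$ is an isomorphism of the space of pairs, and we identify a pair with its image. Write $a=\nabla(u\circ\Phi)$, $b=J_{\nabla H}^{-1}\,\sigma\circ\Phi$ and $|w|^2=|a|^2+|b|^2$. For a bounded field $p=p(y')$ put
\begin{align*}
B_p(w)&=\int_{y_3<0}|J_p^{-t}a|^2+\int_{y_3>0}\big(|J_pb|^2-2\re a\cdot\bar b\big),\\
I_p(w)&=|J_p^{-t}a|^2+2\re a\cdot\bar b-|J_pb|^2,
\end{align*}
where $J_p^{-t}$ is the inverse transpose. Within $\Phi^{-1}(\Ucal)$, the domain is $\{y_3>-g(y')\}$. Hence, with the layer $\Lcal=\{-g(y')<y_3<0\}$,
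\beq\label{flatten}
B(w)\le B_{\nabla H}(w)-\int_\Lcal I_{\nabla H}(w)+C\int_{\R^3\setminus\Phi^{-1}(\Ucal)}|w|^2 .
\eeq
Note that $I_p(w)\ge0$ wherever $b=0$. This will let us discard the part of the layer over which we have no control. A similar monotonicity, for Dirichlet data on a flat face, is used in \cite{GHS}.

We next construct model pairs. A \emph{profile} is a triple $m=(\rho_0,\zeta,\eta)$ with $\rho_0,\zeta\in C_c^\infty(\R^2)$, $0\le\zeta\le1$, and $\eta\in C_c^\infty(\R)$ equal to $1$ near $0$. We identify $\R^2$ with $\R^2\times\{0\}$, and primes on differential operators refer to the first two variables. Put
$$
\rho=\Delta^3\rho_0,\qquad U(X)=\frac1{2\pi}\int_{\R^2}\frac{\rho(z)}{|X-z|}\,dz\quad(X\in\R^3).
$$
Then $U$ is even in $X_3$, harmonic off the plane and smooth up to it from each side, and $\p_3U(X',0\pm)=\mp\rho(X')$. Define
$$
\Sigma=\begin{cases}\nabla U,&X_3>0,\\(-\p_3\Psi,\dv'\Psi),&X_3<0,\end{cases}
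\qquad
\Psi=-\eta(X_3)\big(\nabla'\Delta^2\rho_0+X_3\,\zeta\,\nabla'U(X',0)\big).
$$
We have $\Sigma(X',0-)=(\zeta\nabla'U,-\rho)$. So the normal component is continuous, and $\dv\Sigma=0$ in $\R^3$. On the plane define
$$
W=2|\nabla'U|^2-2|\rho|^2,\qquad W_-=W-(1-\zeta)^2|\nabla'U|^2 .
$$

Let $L$ be the Lipschitz constant of $H$, and let $p$ be a constant vector with $|p|\le L$. Choose a rotation $O_p$, continuous in $p$, such that $S_p=O_pJ_p$ preserves the upper half-space. The \emph{model pair}, in the variable $y$, is
$$
w^{m,p}=(U\circ S_p,\ S_p^{-1}\,\Sigma\circ S_p).
$$
We call $m$ \emph{admissible} for $p$ if $S_p^{-1}$ maps $(\supp\rho_0\cup\supp\zeta)\times\supp\eta$ into $D_1\times\R$. This is an open condition on $p$. It implies that $b=0$ on $\{y_3<0,\ |y'|\ge1\}$.

\begin{lemma}\label{lem:model}
The pair $w=w^{m,p}$ has the following properties, with constants depending on $m$ but not on $p$.
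\begin{itemize}
\item[(i)] $|w(y)|\le C(1+|y|)^{-8}$, and $a,b$ are Lipschitz in each open half-space.
\item[(ii)] The sesquilinear form of $B_p$ satisfies $B_p(w,\tilde w)=0$ for every pair $\tilde w$.
\item[(iii)] $I_p(w)(y',0-)=W_-(S_py')$.
\item[(iv)] If $F$ is a real Lipschitz function on $\R^2$, then
$$
\Big|B_{p+\nabla F}(w)-\int_{\R^2}F\,(W\circ S_p)\Big|\le C\int_{\R^2}\frac{|\nabla F|^2}{(1+|y'|)^{15}} .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Moving $\Delta^3$ onto the kernel of $U$ gives the decay in (i), and the smoothness has been noted. The change of variables $X=S_py$ turns $|J_p^{-t}a|^2$, $|J_pb|^2$ and $a\cdot\bar b$ into $|\nabla U|^2$, $|\Sigma|^2$ and $\nabla U\cdot\bar\Sigma$. Since $\Sigma=\nabla U$ above the plane, it turns $B_p(w,\tilde w)$ into
$$
\int_{X_3<0}\nabla U\cdot\nabla\bar v-\int_{X_3>0}\nabla U\cdot\nabla\bar v
$$
for some $v\in\dot H^1$. Both integrals equal $\int_{\R^2}\rho\bar v$, which proves (ii). For (iii), insert the values $\nabla U=(\nabla'U,\rho)$ and $\Sigma=(\zeta\nabla'U,-\rho)$ at $X_3=0-$.

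For (iv), put $A=(J_p^tJ_p)^{-1}=(S_p^tS_p)^{-1}$. If $\delta\in\R^2$, then
$$
J_{p+\delta}^{-t}a=J_p^{-t}(a-a_3\delta),\qquad J_{p+\delta}b=J_p\big(b+(\delta\cdot b)e_3\big).
$$
Moreover $b=Aa$ for $y_3>0$, and $B_p(w)=0$. So, up to the stated error,
$$
B_{p+\nabla F}(w)=\int_{\R^2}\nabla F\cdot Y,\qquad Y(y')=2\re\int_\R\operatorname{sgn}(y_3)\,\bar a_3\,(Aa)'\,dy_3 .
$$
In each half-space $a$ is a gradient and $\dv Aa=0$. Thus we have Rellich's identity
$$
\dv\big(2\re(\bar a_3Aa)-(Aa\cdot\bar a)e_3\big)=0 .
$$
Integrating it in $y_3$ gives $\dv'Y=\mathcal R(y',0+)+\mathcal R(y',0-)$, where $\mathcal R=2\re(\bar a_3(Aa)_3)-Aa\cdot\bar a$. Write $S_pe_3=(\tau,\tau_3)$. Then $a_3=\tau\cdot\nabla'U+\tau_3\p_3U$ and $(Aa)_3=\p_3U/\tau_3$, so
$$
\mathcal R=|\p_3U|^2-|\nabla'U|^2+2\tau_3^{-1}\re\big(\p_3U\ \tau\cdot\nabla'\bar U\big).
$$
The last term has opposite values on the two sides of the plane. Hence $\dv'Y=-W\circ S_p$, and (iv) follows by integration by parts.
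\end{proof}

We now show that finitely many profiles suffice to detect the concavity of all our patches. Given $C_1,\Lambda>0$, let $\Xcal$ be the set of triples $(p,F,\gamma)$ such that $|p|\le L$ and the following hold.
\begin{itemize}
\item[(a)] $F\in W^{1,3/2}_{\rm loc}(\R^2)$ is real, $\int_{D_1}F=0$, $-\Delta F\ge0$ in $D_1$, and
$$
\Big(\frac1{|D_R|}\int_{D_R}|\nabla F|^{3/2}\Big)^{2/3}\le C_1R\quad\text{for all }R\ge1 .
$$
\item[(b)] $\gamma$ is a nonnegative measure on $\overline{D_1}$ of mass at most $\Lambda$, and $\gamma(D_t)\le\Lambda t^3$ for $0<t<1$.
\item[(c)] $\gamma(\overline{D_1})=\Lambda$ or $(-\Delta F)(\overline{D_{1/2}})\ge1$.
\end{itemize}
By (a) and Poincar\'e's inequality, $\int_{D_R}|F|\le CR^4$ for $R\ge1$. So for each profile $m$ we may define
$$
\beta_m(p,F,\gamma)=\int_{\R^2}F\,(W\circ S_p)-\int W_-\circ S_p\,d\gamma .
$$

\begin{lemma}\label{lem:detect}
For every $C_1$ there are $\Lambda,c_0>0$ and a finite set of profiles such that, for each $(p,F,\gamma)\in\Xcal$, one of these profiles is admissible for $p$ and satisfies $\beta_m(p,F,\gamma)\le-2c_0$.
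\end{lemma}

\begin{proof}
Give $\Xcal$ the topology of $L^1_{\rm loc}$ convergence of $F$ and weak-$*$ convergence of $\gamma$. Mass is lower semicontinuous on open sets and upper semicontinuous on compact sets, so (b) and (c) pass to limits. Thus $\Xcal$ is compact, and each $\beta_m$ is continuous on it. It is enough to choose $\Lambda$ so that each triple has an admissible profile with $\beta_m<0$.

Fix a profile $m_0$ with $0\le\rho_0\not\equiv0$ and $\zeta=0$, where $\rho_0$ and $\eta$ are supported in small neighborhoods of the origin. If these are small enough, $m_0$ is admissible for all $|p|\le L$. Since $\Delta^3|z|^{-1}=225|z|^{-7}$ in the plane, we have $X'\cdot\nabla'U(X',0)<0$ outside a small disc. So, with the supports small enough, $W_-\circ S_p=|\nabla'U|^2\circ S_p\ge c_2>0$ on $\p D_1$ for all $|p|\le L$. Also $|\int F\,(W\circ S_p)|\le C_2$ whenever (a) holds. Neither constant depends on $\Lambda$, and we fix $\Lambda>C_2/c_2$.

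Suppose first that $\Delta(F-\gamma)\ge0$ in $D_1$. Then $\gamma$ is a nonnegative superharmonic function in $D_1$. Its mean over $D_t$ is nonincreasing in $t$, and by (b) it tends to $0$ as $t\to0$. So $\gamma=0$ in $D_1$, and then $\Delta F=0$ in $D_1$. By (c), $\gamma$ has mass $\Lambda$ on $\p D_1$. Hence $\beta_{m_0}\le C_2-c_2\Lambda<0$.

Suppose now that $\Delta(F-\gamma)$ is not nonnegative in $D_1$. Since a mollifier can be chosen to be a square, there are a real $\alpha\in C_c^\infty(D_1)$ and $j\in\{1,2\}$ with
$$
\la F-\gamma,\p_j^2(\alpha^2)\ra<0 .
$$
Put $\chi=\alpha\circ S_p^{-1}$ and $e=S_pe_j/|S_pe_j|$, and let $\omega\in\R^2$ be a unit vector orthogonal to $e$. Consider the profiles $m_k$ with
$$
\rho_0=-k^{-6}\chi(X')\exp(ik\omega\cdot X') .
$$
Here $\zeta=1$ near $\supp\chi$, and $\zeta,\eta$ are fixed so that $m_k$ is admissible for $p$. Then $\rho=\chi_k\exp(ik\omega\cdot X')$, where $\chi_k\to\chi$ in $C_c^\infty$ as $k\to\infty$.

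On the plane, $\nabla'U$ is obtained from $\rho$ by the multiplier $i\xi/|\xi|$. Put $\theta_k(\xi)=(k\omega+\xi)/|k\omega+\xi|$. For unit vectors, $2(\theta\cdot\tilde\theta-1)=-|\theta-\tilde\theta|^2$. Therefore
$$
k^2W(X')=-\frac1{(2\pi)^4}\iint k^2|\theta_k(\xi)-\theta_k(\tilde\xi)|^2\,\widehat\chi_k(\xi)\overline{\widehat\chi_k(\tilde\xi)}\exp\big(i(\xi-\tilde\xi)\cdot X'\big)\,d\xi\,d\tilde\xi .
$$
We have $k|\theta_k(\xi)-\omega|\le2|\xi|$ and $k(\theta_k(\xi)-\omega)\to(\xi\cdot e)e$. By dominated convergence, $k^2W\to\p_e^2(\chi^2)$ uniformly. Outside any fixed neighborhood of $\supp\chi$, moving $\Delta^3$ onto the kernel gives $|\nabla'U|\le Ck^{-6}(1+|X'|)^{-8}$. This controls both the tail of $W$ and the difference $W-W_-$. Consequently
$$
k^2\beta_{m_k}(p,F,\gamma)\to|S_pe_j|^{-2}\la F-\gamma,\p_j^2(\alpha^2)\ra<0,
$$
and $m_k$ is the required profile for large $k$.
\end{proof}

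\medskip
It remains to place a model pair on each patch and to control the interactions.

\smallskip
\noindent{\sl Proof of Theorem \ref{main}}.
Let $\Gl$ be small, and let $z_i,s_i$, $1\le i\le n$, be given by Proposition \ref{prop:discs}.

\smallskip
\noindent{\it Step 1. The choice of pairs.} Let $0<r\le s_i$, and let $p$ be the mean of $\nabla H$ over $D(z_i,r)$. Summing Proposition \ref{prop:discs}(iii) over dyadic multiples of $r$ gives
\beq\label{slope}
\Big(\frac1{\pi R^2r^2}\int_{D(z_i,Rr)}|\nabla H-p|^{3/2}\Big)^{2/3}\le C_1\Gl R\qquad(R\ge1),
\eeq
with $C_1$ independent of $i$, $r$ and $\Gl$. Apply Lemma \ref{lem:detect} with this $C_1$. Let $r_i$ be the largest $r\le s_i$ such that
\beq\label{stop}
\int_{D(z_i,t)}g\le\Lambda\Gl t^3\quad\text{for all }0<t\le r .
\eeq
It is positive by Lemma \ref{lem:flat}. Let $p_i$ be the mean of $\nabla H$ over $D(z_i,r_i)$, and put
$$
F_i(y')=\frac{H(z_i+r_iy')-r_ip_i\cdot y'}{\Gl r_i}-\text{const},\qquad
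d\gamma_i=\frac{g(z_i+r_iy')}{\Gl r_i}\,\mathbf 1_{D_1}\,dy',
$$
where the constant makes $\int_{D_1}F_i=0$. Then $(p_i,F_i,\gamma_i)\in\Xcal$. Indeed, (a) follows from \eqref{slope} and Lemma \ref{lem:obstacle}, and (b) follows from \eqref{stop}. If $r_i<s_i$, then $\gamma_i$ has mass $\Lambda$. If $r_i=s_i$, then Proposition \ref{prop:discs}(ii) gives the other alternative in (c).

Let $m_i$ be the profile provided by Lemma \ref{lem:detect}. Define the pair $w_i$ by translating and dilating $w^{m_i,p_i}$, so that its fields are
$$
(a_i,b_i)(y)=r_i^{-3/2}(a,b)\big((y-z_i)/r_i\big).
$$
Only finitely many profiles occur, so the constants of Lemma \ref{lem:model} are uniform in $i$ and $\Gl$. In particular,
\beq\label{decay}
|w_i(y)|\le Cr_i^{-3/2}\la y\ra_i^{-8},\qquad\la y\ra_i:=1+|y-z_i|/r_i .
\eeq

\smallskip
\noindent{\it Step 2. Diagonal terms.} Let $\Lcal_i$ be the part of $\Lcal$ over $D(z_i,r_i)$. Put $\Lcal'=\bigcup_i\Lcal_i$ and
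$$
B'(w)=B_{\nabla H}(w)-\int_{\Lcal'}I_{\nabla H}(w).
$$
By admissibility, $b_i=0$ on $\Lcal\setminus\Lcal_i$. So \eqref{flatten} gives, for every $w$ in the span of the $w_i$,
\beq\label{discard}
B(w)\le B'(w)+C\int_{\R^3\setminus\Phi^{-1}(\Ucal)}|w|^2 .
\eeq
For the same reason, $B'(w_i)\le B_{\nabla H}(w_i)-\int_{\Lcal_i}I_{\nabla H}(w_i)$.

After rescaling, $\nabla H$ becomes $p_i+\Gl\nabla F_i$. Since $|\Gl\nabla F_i|\le2L$, we have $|\Gl\nabla F_i|^2\le C\Gl^{3/2}|\nabla F_i|^{3/2}$. Thus Lemma \ref{lem:model}(iv) and (a) yield
$$
B_{\nabla H}(w_i)=\Gl\int F_i\,(W\circ S_{p_i})+O(\Gl^{3/2}).
$$
The rescaled layer $\Lcal_i$ has volume at most $\Lambda\Gl$. Its thickness is at most some $\delta(\Gl)$ which is independent of $i$ and tends to $0$ with $\Gl$, by Lemma \ref{lem:flat} and the bound $r_i\le C\Gl$. On this layer, Lemma \ref{lem:model}(i) and (iii) show that the integrand differs from $W_-\circ S_{p_i}$ by at most $C(\Gl|\nabla F_i|+\delta(\Gl))$. Hence
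$$
\int_{\Lcal_i}I_{\nabla H}(w_i)=\Gl\int W_-\circ S_{p_i}\,d\gamma_i+O(\Gl\,\delta(\Gl)).
$$
For small $\Gl$, Lemma \ref{lem:detect} now gives
\beq\label{diag}
B'(w_i)\le-c_0\Gl\quad\text{for all }i .
\eeq

\smallskip
\noindent{\it Step 3. Interactions.} Let $R\ge1$. If $D(z_k,r_k)$ meets $D(z_i,Rr_i)$ and $k\ne i$, then $3r_k\le|z_k-z_i|\le Rr_i+r_k$. So all the discs $D(z_k,r_k)$ that meet $D(z_i,Rr_i)$ have radius at most $Rr_i$ and lie in $D(z_i,3Rr_i)$. They are disjoint, so the sum of the cubes of their radii is at most $9(Rr_i)^3$. Since $|\Lcal_k|\le\Lambda\Gl r_k^3$, this and \eqref{slope} give
\beq\label{ball}
\int_{\la y\ra_i\le R}\big(|\nabla H-p_i|+\mathbf 1_{\Lcal'}\big)\,dy\le C\Gl R^4r_i^3 .
\eeq

Let $r_i\le r_j$, where $i=j$ is allowed. By Lemma \ref{lem:model}(ii), $B_{p_i}(w_i,w_j)=0$. Also $1+|z_i-z_j|/r_j\le\la y\ra_i\la y\ra_j$. Using \eqref{decay}, and summing \eqref{ball} over dyadic $R$, we obtain
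\begin{align*}
|B'(w_i,w_j)|&\le C\int\big(|\nabla H-p_i|+\mathbf 1_{\Lcal'}\big)|w_i||w_j|\\
&\le\frac{C(r_ir_j)^{-3/2}}{(1+|z_i-z_j|/r_j)^2}\int\big(|\nabla H-p_i|+\mathbf 1_{\Lcal'}\big)\la y\ra_i^{-6}
\le\frac{C\Gl\,(r_i/r_j)^{3/2}}{(1+|z_i-z_j|/r_j)^2}.
\end{align*}
Fix $i$ and an integer $k\ge0$. The points $z_j$ with $2^kr_i\le r_j<2^{k+1}r_i$ are $2^kr_i$-separated in the plane. So the squares of the corresponding entries add up to at most $C8^{-k}\Gl^2$. By symmetry,
\beq\label{HS}
\sum_{i,j}|B'(w_i,w_j)|^2\le C\Gl^2n .
\eeq

\smallskip
\noindent{\it Step 4. Counting.} Let $n'$ be the number of eigenvalues of the Hermitian matrix $(B'(w_i,w_j))$ which are at most $-c_0\Gl/2$. By \eqref{diag}, \eqref{HS} and the Cauchy--Schwarz inequality,
$$
-c_0\Gl n\ge\sum_iB'(w_i)\ge-\tfrac12c_0\Gl n-C\Gl\sqrt{n'n}.
$$
Hence $n'\ge c_1n$ for some $c_1>0$. For $t\in\mathbb C^n$ write $w_t=\sum t_iw_i$. We have shown that $B'(w_t)\le-\frac12c_0\Gl|t|^2$ on a subspace of dimension at least $c_1n$.

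The compact set $\supp\mu\times\{0\}$ lies in the open set $\Phi^{-1}(\Ucal)$. By \eqref{decay}, the integral of $|w_i|^2$ outside $\Phi^{-1}(\Ucal)$ is therefore at most $Cr_i^{13}\le C\Gl^{13}$. So the nonnegative form
$$
\mathcal G(t)=\int_{\R^3}|w_t|^2+\Gl^{-2}\int_{\R^3\setminus\Phi^{-1}(\Ucal)}|w_t|^2
$$
has trace at most $Cn$. It follows that $\mathcal G(t)\le C'|t|^2$ on a subspace of codimension at most $c_1n/2$. On the intersection of the two subspaces, \eqref{discard} gives, for small $\Gl$,
$$
B(w_t)\le-\tfrac12c_0\Gl|t|^2+C\Gl^2|t|^2\le-\tfrac14c_0\Gl|t|^2\le-c\Gl\int_{\R^3}|w_t|^2 .
$$
In particular $t\mapsto w_t$ is injective there. Lemma \ref{lem:dual} yields $N(c'\Gl)\ge c_1n/2\ge c\Gl^{-2}$ for a fixed $c'>0$ and all small $\Gl$, which proves the theorem. \qed

\medskip
\noindent{\sl Proof of Corollary \ref{maincor}}.
On a $C^1$ boundary, $\K$ is compact on $L^2(\p\GO)$ \cite{FJR}. Since it is symmetric for the weaker energy inner product, it is also compact on $H^{-1/2}(\p\GO)$ (see \cite{KPS}). So $N(\Gl)$ counts eigenvalues. Theorem \ref{main} gives $N(cj^{-1/2})\ge j$ for all $j\ge1$ if $c>0$ is small, and this is the first assertion.

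If $\p\GO$ is connected, its inversion about $x_0$ bounds a $C^1$ domain containing $x_0$. By \eqref{concave}, the ray from $x_0$ through $x$ enters $\GO$ at $x$, so it meets $\p\GO$ more than once. It then meets the inverted surface more than once. Thus the domain bounded by that surface is not convex, and the first assertion applies to it. \qed

\end{document}
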